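# F-Theories with Sixteen Wilson Lines and Their Heterotic Duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the F-theory vacuum dual to the heterotic string on $T^2$ for arbitrary values of all eighteen complex moduli. Earlier exact duality maps reach eight of the sixteen Wilson lines. The Weierstrass coefficients solve an explicit differential equation in $q=e^{2\pi i\rho}$, regular at $q=0$, whose initial data are two cubic pencils written in theta functions. This gives every joint invariant of the coefficients as a modular form for $O^+(2,18;\mathbb Z)$, through a series that converges on the whole period domain. Equivalently, we invert the period map for all elliptic K3 surfaces with a section. Double sextics branched along two cubics appear when the two $E_8$ factors carry equal Wilson lines.

## 1 Introduction and Motivation

Many string dualities descend from one statement in eight dimensions: the heterotic string on $T^2$ is equivalent to F-theory on an elliptic K3 surface with a section [1]. We write the surface and its holomorphic form as

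$$y^2=4x^3-f\,x-g,\qquad f=\sum_{|i|\le4}\hat f_i z^i,\quad g=\sum_{|j|\le6}\hat g_jz^j,\qquad \Omega=\frac{dz}{z}\wedge\frac{dx}{y}. \tag{1.1}$$

The heterotic moduli are the complex structure $\tau$, the Kähler modulus $\rho$, and Wilson lines $w,\tilde w$ for the two $E_8$ factors. The duality identifies them with the periods of $\Omega$, and we take this as the definition of the duality map. As $\rho\to i\infty$ the K3 surface splits into two rational elliptic surfaces, and the map is well understood in that limit [2, 3].

What are $f$ and $g$ at finite $\rho$, and can they be given so that the duality group is manifest? Kokorelis [4] raised the second question for $Sp(4,\mathbb Z)$. He studied vacua on double sextics, and proposed to describe one Wilson line by invariants of binary sextics expressed as Siegel modular forms. Exact answers are now known on several subspaces.

- Without Wilson lines, the coefficients are products of elliptic modular forms [5].
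- With one Wilson line, they are Igusa's Siegel modular forms [6].
- Further lattice-polarized families, of dimension at most ten, are treated in [7].
- Sakai [8] conjectured the map for eight Wilson lines in one $E_8$. Clingher, Malmendier and Williams [9] proved that it is the inverse period map on a dense locus of that ten-dimensional family.

In these families the coefficients generate a polynomial ring of modular forms. Such rings do not occur beyond dimension ten [10]. In dimension eighteen, the ring of modular forms is isomorphic to the ring of $SL_2$-invariants of $(f,g)$ [11, 12]. That isomorphism comes from the Torelli theorem and does not compute the form attached to a given invariant.

Here we compute it for every invariant. We cut the base along a circle separating the 24 seven-branes into two groups of twelve, and reglue the halves by a symplectic vector field. This changes $\rho$ and fixes the other seventeen moduli. Its effect on $(f,g)$ is a differential equation that can be integrated from the stable degeneration. Regluing is a classical idea. It is applied to elliptic surfaces through Schiffer variations in [13], and K3 surfaces are glued from rational surfaces in [14]. The new ingredients are equation (3.1) and the exact identification of its parameter with $e^{2\pi i\rho}$. The answer is a convergent series with an algebraic recursion. We do not give generators for the ring of modular forms.

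In section 2 we derive an identity for elliptic fibrations and describe the two rational surfaces. In section 3 we solve the differential equation and compute the periods of its solution. In section 4 we prove the main theorem and put it in manifestly invariant form. In section 5 we return to double sextics.

## 2 Periods of Elliptic Curves and Cubic Pencils

We begin with some definitions. For the curve $y^2=P(x)=4x^3-fx-g$ with $\Delta=f^3-27g^2\ne0$, put

$$\omega_\gamma=\oint_\gamma\frac{dx}{y},\qquad \chi_\gamma=\oint_\gamma\frac{x\,dx}{y}.$$

Take a basis of cycles $\gamma_1,\gamma_2$ with $\operatorname{Im}(\omega_2/\omega_1)>0$. Legendre's relation is $\omega_1\chi_2-\omega_2\chi_1=2\pi i$, and the map $(f,g)\mapsto(\omega_1,\omega_2)$ is locally biholomorphic.

Let $f,g,a,b$ be functions of $t$, and let a prime denote $\partial_t$. Define

$$L(a,b)=\Big(6ga'+g'a+4fb'-f'b,\ \ \tfrac13f^2a'+\tfrac1{12}ff'a+6gb'-g'b\Big), \tag{2.1}$$

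$$\xi(a,b)=(b-ax)\,\partial_t+\Big(2a'x^2+2b'x-\tfrac1{12}(af'+4a'f)\Big)\partial_x+3(b'+a'x)\,y\,\partial_y. \tag{2.2}$$

**Lemma 1.** *Consider the variation $(\delta f,\delta g)=L(a,b)$.*

*(i) The vector field $\delta+\xi$ preserves the equation $y^2=P$ and the form $\Omega=dt\wedge dx/y$.*

*(ii) Where $\Delta\neq0$, we have $\delta\omega_\gamma=-(b\omega_\gamma-a\chi_\gamma)'$. Hence $L(a,b)=0$ if and only if $b\omega_\gamma-a\chi_\gamma$ is constant for every $\gamma$.*

*(iii) Put $z=e^t$. If $z^4f$, $z^6g$, $a/z$ and $b$ are holomorphic at $z=0$, so are $z^4\delta f$ and $z^6\delta g$. Moreover $\xi$ is then holomorphic in the Weierstrass chart $(z,x_1,y_1)=(z,z^2x,z^3y)$. The same holds at infinity with $1/z$ in place of $z$.*

*Proof.* Put $h=3(b'+a'x)$. Comparing powers of $x$ gives

$$\partial_t\xi^t+\partial_x\xi^x=h,\qquad \delta P+\xi^t\partial_tP+\xi^x\partial_xP=2hP. \tag{2.3}$$

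So $\delta+\xi$ multiplies both $y^2-P$ and $dt\wedge dx\wedge dy$ by $2h$. It therefore preserves the residue of their quotient, which proves (i).

With $y=\sqrt P$, (2.3) also says that $\delta(1/y)=-\partial_t(\xi^t/y)-\partial_x(\xi^x/y)$. Integration over $\gamma$ gives (ii).

For (iii), cancellation of leading terms gives $a'-a=O(z^2)$, $af'+4a'f=O(z^{-2})$ and $6ga'+g'a=O(z^{-4})$. This bounds the poles of $\delta f$ and $\delta g$. It also shows that

$$\begin{aligned}
\xi(z)&=zb-z^{-1}a\,x_1,\\
\xi(x_1)&=2(b+b')x_1+2z^{-2}(a'-a)x_1^2-\tfrac1{12}z^2(af'+4a'f),\\
\xi(y_1)&=3\big(b+b'+z^{-2}(a'-a)x_1\big)y_1
\end{aligned}$$

are holomorphic. For the statement at infinity, replace $t$ by $-t$. ∎

The equation $L(a,b)=0$ is a form of the classical Picard–Fuchs system.

Next we attach a rational elliptic surface to the Wilson lines of one $E_8$. This is the E-string curve, obtained from a cubic pencil as in [15]. Set

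$$f_0=\frac{E_4(\tau)}{12},\qquad g_0=\frac{E_6(\tau)}{216},\qquad \Delta_0=f_0^3-27g_0^2=\eta(\tau)^{24}.$$

The cubic $C=y^2-4x^3+f_0x+g_0$ has periods $2\pi$ and $2\pi\tau$. It is parametrized by $(x,y)=(\wp(2\pi v),\wp'(2\pi v))$ with $v\in\mathbb C/(\mathbb Z+\tau\mathbb Z)$.

We write Wilson lines as $w\in\mathbb C^9$ with $\sum w_i=0$. The $E_8$ lattice $\Lambda$ is the orthogonal projection of $\{m\in\mathbb Z^9:3\mid\sum m_i\}$ to this hyperplane, and it contains $A_8$. Its theta function is

$$\Theta(w)=\sum_{\lambda\in\Lambda}e^{\pi i\tau\lambda^2+2\pi i\lambda\cdot w},\qquad \Theta(0)=E_4 .$$

The function

$$K_w=4\eta^{12}\prod_{i=1}^9\frac{\theta_1(v-w_i|\tau)}{\theta_1(v|\tau)} \tag{2.4}$$

is elliptic, with a single pole of order at most nine. It is thus a unique combination of $1,x,y,x^2,xy,x^3,x^2y,xy^2,y^3$, with coefficients holomorphic in $(\tau,w)$. We regard it as a second plane cubic.

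Let $S,T$ be the Aronhold invariants of a ternary cubic, of degrees 4 and 6. We normalize them to take the values $f,g$ on $y^2-4x^3+fx+g$, and define

$$f^w(z)=S(C+zK_w),\qquad g^w(z)=T(C+zK_w). \tag{2.5}$$

For example, $w=0$ gives $f^w=f_0$ and $g^w=g_0+4\eta^{12}z$.

Call $(\tau,w)$ *regular* if $E_4E_6\ne0$ and $\lambda\cdot w\notin\mathbb Z+\tau\mathbb Z$ for every root $\lambda$.

**Lemma 2.** *For regular $(\tau,w)$, the Weierstrass model with coefficients (2.5) is a smooth rational elliptic surface. For small $r$, let $M$ be its part over $r\le|z|\le\infty$, with the zero section removed. Then*

$$H_1(M,\mathbb Z)=0,\qquad H_2(M,\mathbb Z)=\mathbb Ze_1\oplus\mathbb Ze_2\oplus\Lambda(-1),$$

*where the tori $e_i=\{|z|=r\}\times\gamma_i$ span the radical of the intersection form. The splitting can be chosen so that $\Omega/4\pi^2i$ has periods $1,\tau,\lambda\cdot w$ on $e_1,e_2,\lambda$.*

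*Proof.* Blow up the nine base points $w_i$ of the pencil, with exceptional classes $\epsilon_i$, and let $\ell$ be the class of a line. The classes $d\ell-\sum m_i\epsilon_i$ orthogonal to $C$ form $\Lambda(-1)$ modulo $C$. Such a class restricts to $C$ with Abel sum $-\sum m_iw_i=\lambda\cdot w$, where $\lambda$ is the projection of $-m$.

A component of a reducible fibre would give a root with trivial restriction. So all fibres are irreducible, and the surface is its own Weierstrass model. By the formula for the Jacobian of a plane cubic [16], its coefficients are (2.5).

The homology follows from the Gysin sequences for removing first $C$ and then the zero section. Here one uses that the surface is simply connected and that a section meets a fibre once.

The periods on $e_i$ are residues at $z=0$. For the others we use the standard tube construction [17]. A class $\lambda$ is represented by a difference of two sections. Remove from both the disc around $z=0$, and join them by a tube over a path in $C$. Since $\Omega$ vanishes on curves, the period is $2\pi i\int dx/y$ along that path. After normalization this is $\pm\lambda\cdot w$ modulo $\mathbb Z+\tau\mathbb Z$. We absorb the overall sign into the marking of $\Lambda$, and add multiples of $e_1,e_2$ to a basis of $\Lambda$ to obtain equality. ∎

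## 3 Eight-dimensional vacua from two rational elliptic surfaces

### 3.1 *Why two base coordinates?*

Near the stable degeneration the base is the curve $zs=q$, and the two rational surfaces lie over the axes. We therefore treat $f$ and $g$ as power series in $z$ and $s$. The model (1.1) is recovered by putting $s=q/z$.

For a series $h=\sum h_{mn}z^ms^n$ we use the following notation.

- $h'=(z\partial_z-s\partial_s)h$ is the derivative in $t=\log z$ at fixed $q$.
- $Dh=(z\partial_z+s\partial_s)h$, and $L_D$ is the operator (2.1) with each prime replaced by $D$.
- $h_+$, $\langle h\rangle$ and $h_-$ are the parts of $h$ with $m>n$, $m=n$ and $m<n$. We put $Hh=h_+-h_-$.

Our equations for four series $f,g,a,b$ are

$$\boxed{\ D(f,g)=L(Ha,Hb),\qquad L_D(a,b)=0,\ } \tag{3.1}$$

with boundary conditions

$$(f,g)|_{s=0}=(f^w,g^w)(z),\qquad (f,g)|_{z=0}=(f^{\tilde w},g^{\tilde w})(s),\qquad (a_{00},b_{00})=(0,1). \tag{3.2}$$

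**Proposition 3.** *For every $\tau,w,\tilde w$, the system (3.1), (3.2) has a unique formal solution, and it converges near the origin. Its coefficients are polynomials over $\mathbb Q$ in the boundary coefficients and $\Delta_0^{-1}$. We have $f_{mn}=0$ for $|m-n|>4$ and $g_{mn}=0$ for $|m-n|>6$. Moreover*

$$b\omega_1-a\chi_1=2\pi,\qquad b\omega_2-a\chi_2=2\pi\tau. \tag{3.3}$$

*Proof.* Put $u_{mn}=(f_{mn},g_{mn})^T$ and $v_{mn}=(a_{mn},b_{mn})^T$, and let

$$J=\begin{pmatrix}6g_0&4f_0\\ f_0^2/3&6g_0\end{pmatrix},\qquad \det J=-\tfrac43\Delta_0 .$$

For $m+n>0$, the coefficients of $z^ms^n$ in (3.1) read

$$(m+n)u_{mn}=|m-n|\,Jv_{mn}+\cdots,\qquad Jv_{mn}=u_{mn}+\cdots. \tag{3.4}$$

The dots are polynomials in coefficients of lower total degree. Thus $2\min(m,n)\,u_{mn}$ is determined recursively, while $u_{m0}$ and $u_{0n}$ are prescribed. Then $v_{mn}$ is determined as well. This proves uniqueness and the polynomial form of the coefficients.

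For existence, first let $f,g$ be arbitrary combinations of $1,z^i,s^i$, with $i\le4$ for $f$ and $i\le6$ for $g$. Let $c\in\mathbb C^{22}$ be their coefficients, taken near the value $c^0$ prescribed by (3.2). The fibre periods are holomorphic near $z=s=0$. Define

$$a=\frac{\langle\omega_1\rangle\omega_2-\langle\omega_2\rangle\omega_1}{2\pi i},\qquad b=\frac{\langle\omega_1\rangle\chi_2-\langle\omega_2\rangle\chi_1}{2\pi i}. \tag{3.5}$$

Then $\langle a\rangle=0$. Legendre's relation gives $b_{00}=1$ and $b\omega_\gamma-a\chi_\gamma=\langle\omega_\gamma\rangle$. The last expression is independent of $t$, so $L(a,b)=0$ by Lemma 1(ii). Consequently

$$L(Ha,Hb)=L\big(2a_+,\,2b_++\langle b\rangle\big)=-L\big(2a_-,\,2b_-+\langle b\rangle\big). \tag{3.6}$$

At fixed $q$, apply Lemma 1(iii) to the middle expression at $z=0$ and to the last at $z=\infty$. It follows that the two components of (3.6) contain only monomials with $|m-n|\le4$ and $|m-n|\le6$, respectively.

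On $s=0$, (3.6) equals $L(a,b-1)=(f',g')$. On $z=0$ it equals $-(f',g')$. On both axes it therefore agrees with $D(f,g)$, so the difference is divisible by $q=zs$. Define $V(c,q)\in\mathbb C^{22}$ as the vector of coefficients of

$$\frac{L(Ha,Hb)-D(f,g)}{2q}$$

in the basis $1,z^i,s^i$. It is holomorphic near $(c^0,0)$.

Now let $c$ depend on $q$. This substitution commutes with the prime, $H$ and $\langle\ \rangle$, and it adds $2q\,dc/dq$ to the coefficients of $D(f,g)$. The first equation of (3.1) becomes

$$\frac{dc}{dq}=V(c,q),\qquad c(0)=c^0 . \tag{3.7}$$

By Cauchy's theorem it has a holomorphic solution, depending holomorphically on $c^0$.

At fixed $z$ we have $q\partial_qh=\frac12(Dh-h')$. Since $L(0,1)=-(f',g')$, (3.6) gives

$$q\partial_q(f,g)=L\Big(a_+,\ b_++\tfrac{\langle b\rangle+1}2\Big)=L\Big(-a_-,\ -b_--\tfrac{\langle b\rangle-1}2\Big). \tag{3.8}$$

By Lemma 1(ii), $q\partial_q\omega_\gamma$ is a total $t$-derivative, so $\langle\omega_\gamma\rangle$ is independent of $q$. This proves (3.3). Finally, Lemma 1(ii) applied along the integral curves of $D$ turns (3.3) into $L_D(a,b)=0$. ∎

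### 3.2 *Elliptic fibrations with fixed Wilson lines*

For an elliptic K3 surface, the classes orthogonal to the fibre and the section form the lattice $\Gamma=U\oplus U\oplus\Lambda(-1)^2$. Let $e_i,e_i^*$ be isotropic bases of the two hyperbolic planes, with $e_i\cdot e_i^*=1$. We say that $(f,g)$ has *moduli* $(\tau,\rho,w,\tilde w)$ if, in some marking, the periods $\Pi=\int\Omega/4\pi^2i$ are

$$\Pi(e_1)=1,\quad \Pi(e_2)=\tau,\quad \Pi(e_2^*)=\rho,\quad \Pi(\lambda,\tilde\lambda)=\lambda\cdot w+\tilde\lambda\cdot\tilde w. \tag{3.9}$$

The remaining period is fixed by $\int\Omega\wedge\Omega=0$. Positivity of $\int\Omega\wedge\bar\Omega$ defines the domain

$$\mathcal D=\{\operatorname{Im}\tau>0,\ \ 2\operatorname{Im}\tau\operatorname{Im}\rho>(\operatorname{Im}w)^2+(\operatorname{Im}\tilde w)^2\}.$$

**Proposition 4.** *Let $(\tau,w)$ and $(\tau,\tilde w)$ be regular. For small $q\neq0$, the solution of (3.1), (3.2) defines a smooth K3 surface $X_q$ with moduli $(\tau,\rho,w,\tilde w)$, where*

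$$e^{2\pi i\rho}=\kappa\,q .$$

*Here $\kappa\ne0$ is independent of $q$ and locally holomorphic in $w,\tilde w$.*

*Proof.* Choose $r$ so that the series converge and $\Delta\ne0$ near the bidisc $|z|,|s|\le r$. The parts of $X_q$ over $|z|\ge r$ and over $|s|\ge r$ are small deformations of the corresponding parts of the two surfaces of Lemma 2. Between them lies a topologically trivial torus bundle over an annulus. So $X_q$ is a smooth Weierstrass model of degrees $(8,12)$, hence a K3 surface.

Remove the zero section, and cut along $|z|=r$ into an outer half $M_q$ and an inner half $N_q$. Each half has the homology described in Lemma 2.

By Lemma 1, the first expression in (3.8) gives a holomorphic lift of $q\partial_q$ to $N_q$ that preserves $\Omega$. The second gives such a lift to $M_q$. Along the cut the two lifts differ by exactly $\xi(a,b)$.

A cycle contained in one half can be transported by the corresponding lift, so its period is independent of $q$. Letting $q\to0$ and using Lemma 2, we obtain all of (3.9) except $\Pi(e_2^*)$. The sign in $dz/z=-ds/s$ is absorbed into the marking of the second copy of $\Lambda$.

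Now place $\gamma_i$ in the fibre over $z=r$. It bounds a chain in each half, and the difference of the two chains is a cycle $\Sigma_i$. This cycle misses the section. Each chain projects into a disc with its boundary mapping to a point, so $\Sigma_i$ has degree zero over the base. Thus $\Sigma_i\in\Gamma$, and

$$\Sigma_i\cdot e_j=\pm\,\gamma_i\cdot\gamma_j .$$

Project $\Sigma_1,\Sigma_2$ orthogonally to the unimodular lattice $\Lambda(-1)^2$, and add multiples of $e_1,e_2$ to make them isotropic and mutually orthogonal. This completes a marking of $\Gamma$. In it, $e_2^*$ differs from $\pm\Sigma_1$ by a class whose period is constant.

Change $\log q$ by $\varepsilon$, and transport each chain by its own lift. The two integrals do not change, but the boundaries separate by $\varepsilon\,\xi(a,b)+O(\varepsilon^2)$. The thin cylinder that closes the gap gives

$$q\frac{d}{dq}\int_{\Sigma_1}\Omega=\pm\oint_{\gamma_1}\iota_{\xi(a,b)}\Omega=\pm\oint_{\gamma_1}(b-ax)\frac{dx}y=\pm2\pi,$$

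by (3.3). Hence $2\pi i\rho=\pm\log q+\text{const}$. The sign is positive because $\operatorname{Im}\rho>0$ as $q\to0$. The constant is locally holomorphic in $w,\tilde w$, because the family and its periods are. ∎

### 3.3 *Examples at first order*

Write $(\alpha,\beta)=(a_{10},b_{10})$ and $(\tilde\alpha,\tilde\beta)=(a_{01},b_{01})$. By (3.4),

$$f_{10}=6g_0\alpha+4f_0\beta,\qquad g_{10}=\tfrac13f_0^2\alpha+6g_0\beta, \tag{3.10}$$

and likewise for $f_{01},g_{01}$. In particular

$$\alpha=\alpha(w)=\frac{3(2f_0g_{10}-3g_0f_{10})}{2\Delta_0},\qquad \tilde\alpha=\alpha(\tilde w). \tag{3.11}$$

The terms linear in $s$ in the last expression of (3.8) give the first correction to the stable degeneration:

$$\begin{aligned}
\partial_sf|_{s=0}&=\tilde\alpha\,(6g-g')+\tilde\beta\,(4f+f')+\tfrac12b_{11}zf',\\
\partial_sg|_{s=0}&=\tfrac1{12}\tilde\alpha\,f(4f-f')+\tilde\beta\,(6g+g')+\tfrac12b_{11}zg'.
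\end{aligned} \tag{3.12}$$

On the right $(f,g)=(f^w,g^w)$. The second equation of (3.1), with $a_{11}=0$, gives $b_{11}=2\beta\tilde\beta-\frac16f_0\alpha\tilde\alpha$. The coefficients of $z$ in (3.12) are

$$f_{11}=5(g_{10}\tilde\alpha+f_{10}\tilde\beta),\qquad g_{11}=7\big(\tfrac1{12}f_0f_{10}\tilde\alpha+g_{10}\tilde\beta\big). \tag{3.13}$$

Take first $w=\tilde w=0$. Then $\alpha=E_4/\eta^{12}$, $\beta=-E_6/(12\eta^{12})$ and $b_{11}=-24$, so

$$f=f_0(1+240q+\cdots),\qquad g=g_0(1-504q+\cdots)+4\eta^{12}(1-12q+\cdots)(z+s).$$

These are the first terms of $E_4(\rho)$, $E_6(\rho)$ and $\prod_n(1-q^n)^{12}$, in agreement with the known map [5].

Take next $\tilde w=0$ with $w$ arbitrary. The first expression in (3.8) preserves the conditions $f=O(1)$ and $g=O(z^{-1})$ at $z=0$. A fibre of type $II^*$ therefore persists, and the solution lies in the family of [8, 9]. Restricting $w$ to the direction of a root gives the $Sp(4,\mathbb Z)$ family of [6].

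## 4 Heterotic moduli from invariants of binary forms

It remains to find $\kappa$, to include singular surfaces, and to pass from small $q$ to the whole domain. For this we regard $z^4f$ and $z^6g$ as binary forms of degrees 8 and 12, of weights 4 and 6. We use three known facts.

- Each point of $\mathcal D$ occurs as the moduli of exactly one $SL_2$-orbit of pairs $(f,g)$ defining a K3 surface with at most rational double points. Such pairs are stable, so the orbit is determined by its invariants. This follows from the Torelli and surjectivity theorems and from [18]; see [12].
- Evaluating an invariant $I$ of weight $k$ on that orbit gives a holomorphic modular form $F_I$ of weight $k$ for $O^+(\Gamma)$, with trivial character. The map $I\mapsto F_I$ is an isomorphism of graded rings ([11, Theorem 7.9], [12]).
- A modular form has a Fourier–Jacobi expansion $\sum_{n\ge0}\varphi_n(\tau,w,\tilde w)e^{2\pi in\rho}$, convergent on $\mathcal D$. The coefficient $\varphi_1$ is $\Theta(w)\Theta(\tilde w)$ times a holomorphic modular form of weight $k-8$ for $SL(2,\mathbb Z)$ [19].

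Substituting $s=q/z$ makes each invariant a polynomial $I(c,q)$ in the variables of (3.7).

**Theorem.** *Let $(f,g)$ be the solution of (3.1), (3.2), and put $q=e^{2\pi i\rho}$. For every invariant $I$, the power series $I(f,g)$ in $q$ is the Fourier–Jacobi expansion of $F_I$. Thus, at every point of $\mathcal D$,*

$$F_I(\tau,\rho,w,\tilde w)=\sum_{n\ge0}\frac{e^{2\pi in\rho}}{n!}\,\Big[(\partial_q+V\cdot\partial_c)^n\,I(c,q)\Big]_{c=c^0,\ q=0}. \tag{4.1}$$

*The dual F-theory vacuum is the unique $SL_2$-orbit with these invariants. For any $\tau,w,\tilde w$ and sufficiently large $\operatorname{Im}\rho$, it is represented by $(f,g)$ itself.*

*Proof.* Assume first that $(\tau,w)$ and $(\tau,\tilde w)$ are regular. By Proposition 4,

$$I(f,g)=\sum_{n\ge0}\varphi_n\,\kappa^nq^n \tag{4.2}$$

for small $q$, where $\varphi_n$ are the coefficients of $F_I$. We show that $\kappa=1$ using the quadratic invariant of the octavic,

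$$I_8=\hat f_0^2-\tfrac52\hat f_1\hat f_{-1}+5\hat f_2\hat f_{-2}-\tfrac{35}2\hat f_3\hat f_{-3}+140\hat f_4\hat f_{-4}.$$

Its constant term is $f_0^2$. By (3.10) and (3.13), its coefficient of $q$ factorizes:

$$2f_0f_{11}-\tfrac52f_{10}f_{01}=\tfrac{10}3\,\Delta_0\,\alpha(w)\alpha(\tilde w). \tag{4.3}$$

On the modular side, we have $\varphi_0=E_4^2/144=(1+480e^{2\pi i\tau}+\cdots)/144$. Since the weight is 8, $\varphi_1$ is a constant multiple of $\Theta(w)\Theta(\tilde w)$. The exchange $\tau\leftrightarrow\rho$ belongs to $O^+(\Gamma)$, so the constant is $480/144=10/3$. Comparison with (4.3) gives

$$\kappa\,\Theta(w)\Theta(\tilde w)=\eta^{24}\alpha(w)\alpha(\tilde w). \tag{4.4}$$

Fix $\tau$. The function $\alpha$ is entire and $\alpha(0)=E_4/\eta^{12}\neq0$, so there is a regular $\tilde w$ with $\alpha(\tilde w)\ne0$. By (4.4), $\alpha/\Theta$ is holomorphic at every regular $w$.

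Its poles can therefore lie only on hyperplanes $\lambda\cdot w\in\mathbb Z+\tau\mathbb Z$ with $\lambda$ a root. Because $\Lambda$ is unimodular, each such hyperplane contains a point of $\Lambda+\tau\Lambda$. At that point $\Theta$ is a nonzero multiple of $E_4$. No such hyperplane is a polar divisor, and so $\alpha/\Theta$ is entire.

Under $w\mapsto w+m+\tau n$ with $m,n\in A_8$, both $K_w$ and $\Theta(w)$ are multiplied by $e^{-\pi i\tau n^2-2\pi in\cdot w}$. By (2.5) and (3.11), $\alpha$ is linear in $K_w$. Hence $\alpha/\Theta$ is a holomorphic function on a compact torus, and is constant. Evaluating at zero gives

$$\alpha(w)=\Theta(w)/\eta^{12},$$

and (4.4) yields $\kappa=1$.

Thus the coefficient of $q^n$ in $I(f,g)$ equals $\varphi_n$ for regular parameters. Both are holomorphic in $(\tau,w,\tilde w)$, so they agree for all parameters. Taylor's formula for (3.7) gives (4.1), and convergence on $\mathcal D$ is that of the Fourier–Jacobi expansion.

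Finally, for small $q$ the pair $(f,g)$ converges and has the same invariants as the dual pair. The latter is stable, so the two lie in the same orbit. ∎

The theorem includes all points of enhanced gauge symmetry and all singular K3 surfaces.

We can also write one Weierstrass equation whose coefficients are holomorphic modular forms. We use the method of Clebsch and Mestre for binary sextics [20]. Choose homogeneous quadratic covariants $Q_1,Q_2,Q_3$ of $(f,g)$, and put $Q=\sum U_iQ_i$. Normalize transvectants so that $(h,\ell^n)_n$ is the value of $h$ at the vector dual to the linear form $\ell$. Consider

$$\operatorname{disc}Q=0,\qquad y^2=4x^3-(f,Q^4)_8\,x-(g,Q^6)_{12} \tag{4.5}$$

in $\mathbb P(1,1,1,2,3)$, with coordinates $(U_1,U_2,U_3,x,y)$. Every coefficient is an invariant, so it is given on all of $\mathcal D$ by (4.1).

Where the $Q_i$ are linearly independent, the conic parametrizes the squares $Q=\ell^2$, and (4.5) is the dual K3 surface. Such covariants exist at any stable pair with stabilizer $\{\pm1\}$, in particular at a general one. Indeed, its orbit is a closed copy of $PGL_2$, so any quadratic form defines an equivariant map on the orbit. By reductivity this map extends to a covariant. Homogeneous components of these covariants then span all quadratic forms at the given pair.

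In low weight we obtain analogues of the Igusa relations used in [4]. For $k=8,12,14$, let $\mathcal E_k$ be the additive lift [19] of $E_{k-8}\Theta(w)\Theta(\tilde w)$, with $E_0=1$, scaled so that $\varphi_0=E_k(\tau)$.

The only invariants of weights 12 and 14 are those of types $f^3$, $g^2$ and $f^2g$, each unique up to scale. Call them $I_{12},I_{12}^*,I_{14}$, scaled to reduce to $f_0^3,g_0^2,f_0^2g_0$ at $q=0$. Comparing constant terms shows that these scalings are possible and gives

$$\mathcal E_8=12^2I_8,\qquad 691\,\mathcal E_{12}=441\cdot12^3I_{12}+250\cdot216^2I_{12}^*,\qquad \mathcal E_{14}=12^2\cdot216\,I_{14}.$$

## 5 Double sextics and equal Wilson lines

The vacua tabulated in [4] are quadratic base changes of rational elliptic surfaces, that is, double planes branched along two cubics. We now find the duality map on the whole ten-dimensional family of such surfaces.

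Set $\tilde w=w$. The exchange $z\leftrightarrow s$ reverses the signs of the prime and of $H$, and it fixes $D$. It therefore preserves (3.1) and (3.2). By uniqueness, $f$ and $g$ are symmetric. They are thus polynomials of degrees at most 4 and 6 in $u=z+s$, with coefficients that are power series in $q$.

For large $\operatorname{Im}\rho$ these polynomials define a rational elliptic surface with a section, which is the total space of a cubic pencil [18]. The dual K3 surface is its pull-back under $u=z+q/z$. It is therefore birational to the double sextic branched along the two cubics at

$$u=\pm2e^{\pi i\rho}.$$

Conversely, every K3 surface obtained by such a base change has a heterotic dual with $\tilde w=w$. To see this, write the covering involution as $z\mapsto1/z$. The pairs $(f,g)$ invariant under it form a vector space of dimension $5+7=12$. Rescaling and the centralizer of the involution remove two dimensions. These surfaces therefore fill an irreducible subset of the moduli space of dimension at most ten.

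By the preceding construction, this subset contains an open piece of the image of $\{\tilde w=w\}$. That image is a closed irreducible subvariety of dimension ten, so it contains the whole subset.

The lattice counterpart of this statement is familiar: a Nikulin involution exchanges two copies of $E_8$ [21]. Formula (4.1) at $\tilde w=w$ adds the equations, giving the invariants of each of these double sextic vacua as functions of its heterotic moduli.
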